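\documentclass[12pt]{amsart}
\usepackage[parfill]{parskip}
\usepackage{amsmath, amssymb, tikz, hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HF}{\widehat{HF}}
\newcommand{\Int}{\operatorname{int}}

\begin{document}

\title[Tight contact surgeries with vanishing invariant]{Tight Positive Contact Surgeries with Vanishing Contact Invariant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the contact Ozsv\'ath-Szab\'o invariant does not detect the tightness of positive contact surgeries along Legendrian knots in the standard contact 3-sphere. This answers a question of Conway. We find a genus one knot whose contact $(+1)$-surgery is tight with vanishing invariant, knots for which this happens at every positive rational coefficient, and infinitely many examples in which both the knot and its contact $(+1)$-surgery are hyperbolic. The proofs rest on a construction of contact $(+1)$-surgeries that become Stein fillable in finite covers, and on a tightness criterion for surgeries along satellites of uniformly thick knots.
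\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A \emph{contact structure} on an oriented 3-manifold is a plane field $\xi=\ker\lambda$ with $\lambda\wedge d\lambda>0$. It is \emph{overtwisted} if some embedded disk is tangent to $\xi$ along its boundary, and \emph{tight} if no such disk exists. \emph{Contact surgery} replaces a standard neighborhood of a Legendrian knot by another tight solid torus, the coefficient being measured against the contact framing. By a theorem of Ding and Geiges \cite{dg}, all closed connected contact 3-manifolds arise from the standard sphere $(S^3,\xi_{std})$ by contact $(\pm1)$-surgeries. Negative surgeries on $(S^3,\xi_{std})$ are Stein fillable, hence tight. The problem is to decide which positive surgeries are tight.

The principal tool has been the \emph{contact invariant} $c(Y,\xi)\in\HF(-Y)$ of Ozsv\'ath and Szab\'o \cite{osc}, which is zero when $\xi$ is overtwisted. For an oriented Legendrian knot $L$ in $(S^3,\xi_{std})$ and a rational number $r>0$, let $\xi^\pm_r(L)$ be the contact $r$-surgeries in which all stabilizations in the algorithm of \cite{dg} have the sign $\pm$. There are no other contact $r$-surgeries when $r$ or $1/r$ is an integer. Following work of Lisca and Stipsicz \cite{ls}, Golla \cite{g} and Mark and Tosun \cite{mt} determined exactly when $c(\xi_r^\pm(L))$ is nonzero. In particular,
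\begin{equation}\label{eq:MT}
tb(L)+|rot(L)|<2\tau(L)-1\quad\Longrightarrow\quad c(\xi^\pm_r(L))=0\ \text{ for all } r>0 .
\end{equation}

Many surgeries with vanishing invariant have been shown to be overtwisted \cite{oz, ls2, con, dlw}. Conway \cite[Question 1.3]{con} asked whether a positive contact surgery along a Legendrian knot in $(S^3,\xi_{std})$ is tight if and only if its contact invariant is nonzero. Ding, Li and Wu \cite{dlw} proved vanishing theorems for contact $(+1)$-surgeries along two-component links. They asked whether the resulting manifolds can be tight, and pointed out that the corresponding question was open already for knots. Tight contact structures with vanishing invariant are known from other constructions \cite{ghv, m, be}, but to our knowledge none had been obtained by positive contact surgery along a knot in $(S^3,\xi_{std})$.

We answer Conway's question in the negative. In fact every surgery $\xi_r^\pm(K)$ with nonvanishing invariant gives rise to infinitely many counterexamples.

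\begin{theorem}\label{thm:main}
For every $n\geq1$ there is a Legendrian knot $G_n$ in $(S^3,\xi_{std})$ of genus $n$, with $tb(G_n)=-1$, $rot(G_n)=0$ and $\tau(G_n)=n$, such that the following hold for every oriented Legendrian knot $K$ in $(S^3,\xi_{std})$.
\begin{enumerate}
\item The contact invariant of $\xi_r^\pm(K\sharp G_n)$ vanishes for every rational $r>0$.
\item If a contact surgery along $K$ has nonvanishing contact invariant, then the contact surgery along $K\sharp G_n$ with the same coefficient and the same tight solid torus is tight.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:main}
Contact $(+1)$-surgery along $G_n$ is tight and has vanishing contact invariant. If $T$ is the Legendrian right handed trefoil with $tb(T)=1$, then $\xi_r^\pm(T\sharp G_n)$ is tight and has vanishing contact invariant for every rational $r>0$.
\end{corollary}

Avdek, Li and Zhou \cite[Theorem 1.1]{alz} recently proved that contact $(+1)$-surgery along a knot with $tb\neq-1$ has vanishing contact homology. Their tight examples are detected by the contact invariant. Since $tb(T\sharp G_n)=1$, contact $(+1)$-surgery along $T\sharp G_n$ is a tight contact manifold on which both invariants vanish.

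The knots $G_n$ are satellites, but the phenomenon does not depend on essential tori.

\begin{theorem}\label{thm:hyp}
There are infinitely many hyperbolic Legendrian knots in $(S^3,\xi_{std})$ whose contact $(+1)$-surgeries are pairwise nonhomeomorphic hyperbolic 3-manifolds, have vanishing contact invariant, and have Stein fillable finite covers. In particular, these surgeries are tight.
\end{theorem}

Both theorems start from a two-component link. By a \emph{standard unknot} we mean a Legendrian unknot with $tb=-1$ in a Darboux ball.

\begin{proposition}\label{prop:link}
There is a Legendrian link $U\cup Q$ in $(S^3,\xi_{std})$, with $U$ a standard unknot and $lk(U,Q)=0$, whose contact $(+1)$-surgery has vanishing contact invariant and has a Stein fillable $d$-fold cyclic cover for every $d\geq2$.
\end{proposition}

To pass from this link to Theorem \ref{thm:main}, we prove a general criterion for tightness. Let $N$ be a standard neighborhood of a Legendrian knot. A Legendrian link $P\subset N$ determines a \emph{satellite} $P(K)$ of each Legendrian knot $K$. We also regard $N$ as one half of the tight manifold $(S^1\times S^2,\xi_t)$. A knot type is \emph{uniformly thick} if every solid torus in $(S^3,\xi_{std})$ representing it can be thickened to a standard neighborhood of a Legendrian representative with maximal $tb$. Etnyre and Honda \cite[Theorem 1.2]{eh} showed that negative torus knots have this property.

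\begin{theorem}\label{thm:glue}
Let $P\subset N$ be a Legendrian link whose components have winding number zero, and fix a contact surgery along $P$. Suppose that, for all sufficiently large primes $d$, the lifted surgery on the $d$-fold cover of $(S^1\times S^2,\xi_t)$ has nonvanishing contact invariant. Then the corresponding surgery along $P(K)$ is tight for every Legendrian knot $K\subset(S^3,\xi_{std})$ whose knot type is uniformly thick.
\end{theorem}

The covers in the hypothesis do not extend over the exterior of $K$, so they are not covers of the manifold in the conclusion. The proof adapts the method of Colin \cite{col} and Honda \cite{h3}, in which a surface is moved off a hypothetical overtwisted disk in small steps. We control one side of the companion torus by uniform thickness, and the other side by the contact invariants of these covers.

The paper is arranged as follows. Section \ref{sec:prelim} collects facts about contact invariants and contact surgery. Section \ref{sec:double} describes a Legendrian knot that can be simplified in two different ways. In Section \ref{sec:covers} we use it to prove Proposition \ref{prop:link}. Theorems \ref{thm:glue} and \ref{thm:main} are proved in Section \ref{sec:glue}, and Theorem \ref{thm:hyp} in Section \ref{sec:hyp}.

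\section{Preliminaries on contact invariants and contact surgery}\label{sec:prelim}

Floer homology is taken with coefficients in $\Z/2\Z$, and we often omit contact structures from the notation. For a Legendrian link $L$ in $Y$, we denote by $Y(L)$ the result of contact $(+1)$-surgery along all of its components. Legendrian surgery along the dual link $L^*\subset Y(L)$ recovers $Y$.

Write $Y\prec Y'$ if $Y'$ is obtained from $Y$ by a sequence of Legendrian surgeries and connected sums with $(S^1\times S^2,\xi_t)$. Stein fillability and nonvanishing of the contact invariant both pass from $Y$ to $Y'$, and both are preserved by connected sums; see \cite{osc, ls}. An overtwisted disk lifts to every cover, so a contact manifold with a tight cover is tight.

A compact contact manifold $W$ with convex boundary has an invariant $EH(W)$ in sutured Floer homology \cite{hkm}. It is unchanged by isotopy relative to the boundary, and it vanishes if $W$ is overtwisted. For closed manifolds we set $EH=c$. We need two further properties.

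\emph{Gluing} \cite{hkm2, jz}. If $W$ lies in the interior of $M$ and has connected complement, then the contact structure on the complement induces a linear map taking $EH(W)$ to $EH(M)$. The map does not depend on the contact structure inside $W$.

\emph{The bypass relation} \cite{hkm2}, \cite[Section 5]{m}. Suppose that $M$ contains a product $\Sigma\times S^1$ on which the contact structure is $S^1$-invariant, and let $\Gamma_0\subset\Sigma$ be the set over which the fibers are Legendrian. Suppose that a disk in $\Sigma$ meets $\Gamma_0$ in three parallel chords. Let $\Gamma_1$ and $\Gamma_2$ be given by the other two ways of joining the six endpoints by parallel chords, and let $\xi_0,\xi_1,\xi_2$ be the corresponding contact structures on $M$. Then
\begin{equation}\label{eq:bypass}
EH(M,\xi_0)=EH(M,\xi_1)+EH(M,\xi_2).
\end{equation}

The concordance invariant $\tau$ is additive, changes by at most $g$ under a cobordism of genus $g$ \cite{ost}, and satisfies Plamenevskaya's inequality \cite{p}
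\begin{equation}\label{eq:Pl}
tb(L)+|rot(L)|\leq2\tau(L)-1 .
\end{equation}
A \emph{left twist} inserts a left handed full twist in the strands of a knot that pass through a disk. If the algebraic number of these strands is $k$, it lowers a framing of the knot by $k^2$. By \cite[Theorem 1.1]{ost},
\begin{equation}\label{eq:twist}
\text{a left twist with $k=0$ does not decrease $\tau$.}
\end{equation}
The simplest instance is the change of a negative crossing to a positive one.

We record fronts by words, read from left to right, with strands numbered from the top. The letters $l_i$, $r_i$ and $x_i$ stand for a left cusp, a right cusp and a crossing involving strands $i$ and $i+1$. As a braid, $x_i$ is the positive generator. The first two Legendrian Reidemeister moves read
\begin{equation}\label{eq:moves}
l_ix_{i\pm1}r_i\simeq1,\qquad l_ix_{i\pm1}x_i\simeq l_{i\pm1},\qquad x_ix_{i\pm1}r_i\simeq r_{i\pm1}.
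\end{equation}
The \emph{2-copy} of a Legendrian knot or arc is its union with a small Reeb push-off. The first move creates cusps, and a cusp can be pulled along any Legendrian arc, trailing a 2-copy of the arc. We call this a \emph{finger}. Hooking the tip of a finger around a second knot gives a Legendrian isotopy that crosses the second knot once, with whichever sign we choose.

A \emph{site} for a Legendrian link is a Darboux chart in which the front consists of two horizontal lines. To \emph{pinch} at a site is to replace these lines by $r_1l_1$. A Legendrian connected sum can be undone by a pinch. Finally, $D(J)$ denotes the 2-copy of a knot $J$ with $x_1^2$ inserted.

The next lemma is a form of the contact handle slide of Ding and Geiges \cite{dg2}. Compare also \cite{cet}.

\begin{lemma}\label{lem:slide}
Let $Y$ be a closed contact 3-manifold.
\begin{enumerate}
\item For every Legendrian knot $J\subset Y$ we have $Y(D(J))\cong Y(J)\sharp(S^1\times S^2,\xi_t)$.
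\item Suppose that a pinch splits a knot $L\subset Y$ into two components $L_1\cup L_2$. Let $Y_1$ be the result of a contact surgery along $L$. Let $Y_0$ be the result of the same surgery along $L_1$ together with contact $(+1)$-surgery along $L_2$. Then $Y_1$ is obtained from $Y_0$ by one Legendrian surgery.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Identify a neighborhood of $J$ with a neighborhood of the zero section in the 1-jet space of $S^1$. Then $D(J)=J\cup J'$, where $J'$ is the 1-jet of $\epsilon\sin\theta$. The 1-jets of $t\epsilon\sin\theta$, $0\leq t\leq1$, give a Legendrian isotopy from $J$ to $J'$. They sweep out an annulus whose framing exceeds the contact framing by one. In $Y(J')\cong Y(J)$ this annulus caps off to a disk inside a tight solid torus, and its boundary $J$ has $tb=-1$. Hence $J$ is a standard unknot in $Y(J')$ by \cite{ef}, and the claim follows.

(2) Form $L_2'$ from $L_2$ as above, keeping the annulus away from $L_1$ and from the band of the pinch. In $Y(L_2')$ the knot $L_2$ is a standard unknot, and its disk misses $L_1$ and the interior of the band. So $L$ is the Legendrian connected sum of $L_1$ with a standard unknot, and it is Legendrian isotopic to $L_1$ in $Y(L_2')$. Therefore $Y_0$ is also the result of the given surgery along $L\subset Y(L_2')$. Legendrian surgery along the dual of $L_2'$ turns this into $Y_1$.
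\end{proof}

\section{A Legendrian doubling construction}\label{sec:double}

Consider the words
$$\sigma=x_2x_1x_3x_2,\qquad \alpha=x_2x_1x_3r_2,\qquad \beta=l_2x_1x_3x_2,\qquad w=\sigma\,\alpha\,x_1^2\,\beta .$$
The tangle $w$ has four endpoints on each side; see Figure \ref{fig:w}.

\begin{figure}[htb]
\begin{tikzpicture}[xscale=0.85, yscale=0.6, thick, every to/.style={out=0,in=180}]
\draw (0,3) to (1,3) to (2,2) to (3,1) to (4,2) to (5,3) to (7,2) to (8,1) to (9,2) to (11,3) to (12,2) to (13,1);
\draw (0,2) to (1,1) to (2,0) to (4,0) to (5,1) to (5.8,1.5);
\draw (0,1) to (1,2) to (2,3) to (4,3) to (5,2) to (5.8,1.5);
\draw (0,0) to (1,0) to (2,1) to (3,2) to (4,1) to (5,0) to (7,1) to (8,2) to (9,1) to (11,0) to (12,1) to (13,2);
\draw (10.2,1.5) to (11,2) to (12,3) to (13,3);
\draw (10.2,1.5) to (11,1) to (12,0) to (13,0);
\node at (1.5,-0.8) {$\sigma$};
\node at (4.5,-0.8) {$\alpha$};
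\node at (8,-0.8) {$x_1^2$};
\node at (11.6,-0.8) {$\beta$};
\end{tikzpicture}
\caption{The front of the Legendrian tangle $w$.}
\label{fig:w}
\end{figure}

Let $J_1\cup J_2$ be a Legendrian link in a contact manifold $Y$, with a site whose upper line lies on $J_1$ and whose lower line lies on $J_2$. Replace both knots by their 2-copies and insert $w$ into the four resulting lines. Denote the outcome by $R(J_1,J_2)$. Tracing the strands shows that it is a knot. We orient it so that, at both ends of $w$, strands 1 and 3 point to the right and strands 2 and 4 point to the left.

The construction is modelled on the two ribbon moves of the knot $9_{46}$, and on the practice of tying knots into its bands in concordance theory \cite{chl}.

\begin{lemma}\label{lem:R}
\begin{enumerate}
\item $Y(J_1)\prec Y(R(J_1,J_2))$ and $Y(J_2)\prec Y(R(J_1,J_2))$.
\item The knot $R(J_1,J_2)$ bounds a genus one surface in a neighborhood of the union of $J_1$, $J_2$ and the site.
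\item For fronts in $(S^3,\xi_{std})$ we have $tb(R(J_1,J_2))=-1$ and $rot(R(J_1,J_2))=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Since $x_1$ and $x_3$ commute, the moves (\ref{eq:moves}) give
\begin{align*}
l_1\sigma&\simeq l_2x_3x_2\simeq l_3, & l_3\alpha&\simeq l_2x_1r_2\simeq1, & \beta r_1&\simeq l_2x_3r_2\simeq1,\\
l_3\sigma&\simeq l_2x_1x_2\simeq l_1, & l_1\alpha&\simeq l_2x_3r_2\simeq1, & \beta r_3&\simeq l_2x_1r_2\simeq1.
\end{align*}
Hence $l_1wr_1\simeq x_1^2\simeq l_3wr_3$. Pinch the 2-copy of $J_1$ and retract the resulting finger along $J_1$. This leaves the 2-copy of $J_2$ with $l_1wr_1$ inserted, which is $D(J_2)$. In the same way, pinching the 2-copy of $J_2$ leaves $D(J_1)$. Now apply Lemma \ref{lem:slide}.

(2) As smooth tangles, $x_1r_2=x_2^{-1}r_1$ and $x_2r_1=x_1^{-1}r_2$. Thus
$$\alpha=x_2x_3x_2^{-1}r_1=x_3^{-1}x_2x_3r_1=x_3^{-1}x_2r_1x_1=x_3^{-1}x_1^{-1}r_2x_1 .$$
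So $\alpha$ is the boundary of a disk at which three twisted bands meet, and by symmetry so is $\beta$. The word $\sigma$ passes one band over another. Hence the knot bounds a surface made of two disks and three bands. The edges of each band are oppositely oriented, so the surface is orientable, of genus one.

(3) Since the two strands of each 2-copy are oppositely oriented, the part of the front outside $w$ contributes zero to both invariants. The tangle $w$ has six positive crossings, six negative crossings, one downward cusp and one upward cusp.
\end{proof}

For knots $K_1,K_2$ in $(S^3,\xi_{std})$, we say that $R(K_1,K_2)$ is \emph{stacked} if a horizontal line separates the two fronts and the site is given by a rectangle crossing this line. Its smooth type then depends only on the oriented framed knot types $(K_i,tb(K_i))$.

\begin{lemma}\label{lem:tb}
Let $R(K_1,K_2)$ be stacked. Suppose that each $K_i$ is smoothly isotopic to a Legendrian knot $K_i'$ with $tb(K_i')=tb(K_i)+1$. Then $R(K_1,K_2)$ is smoothly isotopic to a Legendrian knot with $tb=1$.
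\end{lemma}

\begin{proof}
The full twist on four strands is $x_1^2x_3^2\sigma^2$. Rotating $\alpha$ once about the horizontal axis gives the smooth identity $\alpha x_1^2=x_1^2x_3^2\sigma^2\alpha$. Therefore $w=x_1^2x_3^2w'$ smoothly, where $w'=\sigma^3\alpha\beta$. The factors $x_1^2$ and $x_3^2$ raise the framings of the two 2-copies by one. So $R(K_1,K_2)$ is smoothly isotopic to the Legendrian knot obtained by inserting $w'$ into the stacked 2-copies of $K_1'$ and $K_2'$. The word $\sigma$ has writhe zero, and the two deleted crossings $x_1^2$ were negative. Hence the new knot has $tb=-1+2=1$.
\end{proof}

\section{Contact $(+1)$-surgeries with Stein fillable covers}\label{sec:covers}

Let
$$e=(l_3x_2r_1)(l_2x_1x_3r_2).$$
This is a tangle with two endpoints on each side. Smoothly, its first factor is the half twist $x_1^{-1}$ and its second factor is a clasp. Its closure is a knot of winding number zero in $N$.

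Let $E$ be the satellite of the standard unknot with this pattern. The first factor of $e$ has one positive crossing and two cusps, and the second has two negative crossings and two cusps. So $tb(E)=-3$. Smoothly, $E$ is the closure of $x_1^{-3}$ followed by the clasp, which is the figure-eight knot. With $x_1^{-1}$ in place of $x_1^{-3}$ one gets the unknot. Thus $E$ is obtained from the unknot by a left twist on two oppositely oriented strands.

Fix $n\geq1$. Draw $3n$ copies $m_1,\dots,m_{3n}$ of the front $l_1r_1$ in a vertical column. Draw a standard unknot $U$ to their left, and hook one finger of $U$ around each $m_j$ near its left cusp, so that $lk(U,m_j)=1$. All sites and bands below are taken to the right of $U$. Let $E_j$ be the copy of $E$ in a thin neighborhood of $m_j$, and form the stacked knots
$$Q^i=R\big(E_{3i-2},\,R(E_{3i-1},E_{3i})\big),\qquad 1\leq i\leq n .$$
Let $Q_n=Q^1\sharp\cdots\sharp Q^n$. By Lemma \ref{lem:R}, this knot has $tb=-1$ and $rot=0$, and it bounds a surface of genus $n$ disjoint from $U$.

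\begin{lemma}\label{lem:tau}
$\tau(Q_n)=n$.
\end{lemma}

\begin{proof}
It suffices to prove $\tau(Q^1)\geq1$. Let $O_3$ be a Legendrian unknot with $tb=-3$. A left twist on either argument of a stacked knot $R(K_1,K_2)$ induces a left twist with $k=0$ on $R(K_1,K_2)$. So $Q^1$ is obtained from $R(O_3,R(O_3,O_3))$ by three such twists.

By Lemma \ref{lem:tb}, the knot type of $R(O_3,O_3)$ has a representative with $tb=1$, and hence one with $tb=0$. The same lemma now shows that the knot type of $R(O_3,R(O_3,O_3))$ has a representative with $tb=1$. We conclude by (\ref{eq:Pl}) and (\ref{eq:twist}).
\end{proof}

The exterior of $U$ is a standard neighborhood of another standard unknot, and we identify it with $N$. In this way $Q_n$ becomes a pattern of winding number zero in $N\subset S^3(U)=(S^1\times S^2,\xi_t)$. The same holds for $K\sharp Q_n$, where $K$ is any Legendrian knot placed in a small Darboux ball.

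\begin{proposition}\label{prop:cover}
Let $Y_K$ be the result of a contact surgery along $K\subset(S^3,\xi_{std})$. Let $Z$ be the result of the same surgery along $K\sharp Q_n\subset(S^1\times S^2,\xi_t)$, and let $Z^{(d)}$ be the result of the lifted surgery on the $d$-fold cover of $S^1\times S^2$. Then $\sharp^d\,Y_K\prec Z^{(d)}$ for every $d\geq2$.
\end{proposition}

\begin{proof}
We simplify the lifted surgery link in steps, each of which replaces the surgered manifold by one that precedes it under $\prec$. First undo all the connected sums, using Lemma \ref{lem:slide}(2). What remains consists of $d$ copies of $K$ in disjoint Darboux balls, carrying the given surgery, and the lifts of $Q^1,\dots,Q^n$, carrying the coefficient $+1$.

The knot $Q^1$ is built inside a handlebody $H$, a thin neighborhood of $E_1\cup E_2\cup E_3$ together with two sites. The $E_j$ generate $\pi_1(H)$ and are null-homotopic in $S^1\times S^2$. So $H$ lifts to disjoint copies $H_i$, $i\in\Z/d\Z$, numbered so that the standard deck transformation adds one to $i$. Let $E_{j,i}$ be the lift of $E_j$ in $H_i$. Since $d\geq2$, there is a function
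$$\kappa\colon\Z/d\Z\to\{1,2,3\}\qquad\text{with}\qquad\kappa(i)\neq\kappa(i+1)\ \text{ for all } i .$$
Applying Lemma \ref{lem:R}(1) once or twice inside $H_i$, we replace the $i$-th lift of $Q^1$ by $E_{\kappa(i),i}$. Treat $Q^2,\dots,Q^n$ in the same way.

Each $m_j$ generates $\pi_1(S^1\times S^2)$. Hence the preimage of its neighborhood is a single solid torus, in which the preimage of $E_j$ is the closure of $e^d$. This is a closed chain in which $E_{j,i}$ is clasped only with $E_{j,i\pm1}$. Taken by itself, each component has front $l_1(l_3x_2r_1)r_1\simeq l_1r_1$. By the choice of $\kappa$, we have kept no two consecutive components of any chain. So the components we have kept are standard unknots in disjoint Darboux balls. The surgered manifold is now the connected sum of $\sharp^dY_K$ with copies of $(S^1\times S^2,\xi_t)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:link}]
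Take $Q=Q_n$ for any $n\geq1$. By Lemma \ref{lem:tau} and (\ref{eq:MT}), we have $c(S^3(Q))=0$. Since $S^3(U\cup Q)\prec S^3(Q)$, the invariant of $S^3(U\cup Q)$ vanishes too. Now apply Proposition \ref{prop:cover} to contact $(+1)$-surgery along the standard unknot $K$. Then $Y_K=(S^1\times S^2,\xi_t)$ and $Z=S^3(U\cup Q)$, so the cyclic cover $Z^{(d)}$ is Stein fillable for $d\geq2$.
\end{proof}

\section{Contact surgeries along satellites of uniformly thick knots}\label{sec:glue}

We use Honda's classification of tight contact structures on $T^2\times I$ and on solid tori \cite[Theorems 2.2 and 2.3, Proposition 5.1]{h1}. Characteristic foliations of convex tori are adjusted by Giroux flexibility without comment.

Call a tight solid torus \emph{standard} if its boundary is convex with two dividing curves, each meeting the meridian once. Such a contact structure is determined by its boundary, and it is a standard neighborhood of a Legendrian knot.

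A \emph{Legendrian exterior} is a contact manifold $A$ identified with $S^3\setminus\Int N$ for a standard solid torus $N\subset(S^3,\xi_{std})$. Its \emph{meridian} is the meridian of $N$. Let $B$ be the standard solid torus with the same boundary as $A$ and with this meridian, so that $B\cup N=(S^1\times S^2,\xi_t)$. If $A$ lies in a contact manifold $M$, we write
$$M_A=(M\setminus\Int A)\cup B .$$
We say that $A$ is a \emph{core} of a contact manifold $X$ if $A\subset\Int X$ and $X\setminus\Int A$ is diffeomorphic to $T^2\times I$. In that case $X_A$ is a solid torus. If $A$ and $A'$ are cores of $X$ with the same meridian, we identify $X_A$ and $X_{A'}$ smoothly by extending the identity of $\partial X$. The extension is unique up to isotopy.

\begin{lemma}\label{lem:two}
Suppose that $\partial X$ is convex with two dividing curves, that $A$ is a core of $X$, and that $X_A$ is universally tight.
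\begin{enumerate}
\item The embedding of $A$ in $(S^3,\xi_{std})$ extends to a contact embedding of $X$.
\item If $A'$ is another core with the same meridian, then the contact structures of $X_A$ and $X_{A'}$ are isotopic relative to the boundary.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $C=X\setminus\Int A$. We must embed $C$ in $N$ as a collar of $\partial N$. Choose coordinates in which the meridian has slope $\infty$, the dividing curves of $\partial A$ have slope $0$, and slopes decrease as one moves into $N$. Since $B\cup C$ is a tight solid torus, $C$ is minimally twisting and the slope $s$ of $\partial X$ lies in $(-\infty,0]$. If $s=0$, then $C$ is an invariant neighborhood of a convex torus and we are done.

Otherwise let $m=\lceil s\rceil$. Factor $C=C_1\cup C_2$, where $C_1$ is a union of basic slices with slopes $0,-1,\dots,m$, and $C_2$ has boundary slopes $m$ and $s$. One of the two factors may be empty. Whatever its signs, $C_1$ is the region between $\partial N$ and a standard neighborhood of a suitable $|m|$-fold stabilization of the Legendrian core of $N$.

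Suppose $s\neq m$. The solid torus $B\cup C_1$ is standard. By the classification, universal tightness of $(B\cup C_1)\cup C_2$ forces all basic slices of $C_2$ to have the same sign. Hence $C_2$ is a collar in one of the two basic slices with slopes $m$ and $m-1$. One more stabilization provides this basic slice inside $N$.

(2) Embed $X$ as in (1), and let $S$ be the complementary solid torus. The complements of $A$ and $A'$ in $S^3$ are tight solid tori with two longitudinal dividing curves, so both are standard. Therefore
$$X_A\cup S\cong(S^1\times S^2,\xi_t)\cong X_{A'}\cup S .$$
Since $\xi_t$ is universally tight and $X_{A'}$ is $\pi_1$-injective, $X_{A'}$ is universally tight. Since the Euler class of $\xi_t$ is zero, the relative Euler numbers of $X_A$ and $X_{A'}$ on a meridian disk are both the negative of that of $S$. A universally tight solid torus with two dividing curves is determined by its boundary and this number.
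\end{proof}

A convex torus met during an isotopy may have more than two dividing curves. We deal with this by attaching layers that reduce their number, as in the template argument of \cite{h2}, and comparing the results by the bypass relation. For a solid torus $W$, let $W^{(d)}$ be its connected $d$-fold cover.

\begin{lemma}\label{lem:many}
Let $A$ be a core of $X$. Suppose that $\partial X$ is convex and that its dividing curves are essential and not meridional.
\begin{enumerate}
\item If $EH(X_A^{(d)})\neq0$ for infinitely many primes $d$, then the embedding of $A$ in $(S^3,\xi_{std})$ extends to a contact embedding of $X$.
\item If $A'$ is another core with the same meridian, then $EH(X_A^{(d)})=EH(X_{A'}^{(d)})$ for all sufficiently large primes $d$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $\partial X$ has $2k$ dividing curves, each winding $q\neq0$ times around $X_A$. Attach an invariant collar to $\partial X$. We can write it as $\Sigma\times S^1$, where $\Sigma$ is an annulus and the circle factor is parallel to the dividing curves. The contact structure on the collar is $S^1$-invariant, and its Legendrian fibers lie over $2k$ parallel arcs crossing $\Sigma$.

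If $k>1$, apply (\ref{eq:bypass}) to three adjacent arcs. Each of the two new multicurves meets some core circle of $\Sigma$ in $2k-2$ points. Repeat the process near these circles until only two points remain. We obtain finitely many invariant contact structures on $\Sigma\times S^1$, depending only on $\partial X$. The $j$-th of them splits as $F_j\cup F_j'$ along a convex torus with two dividing curves, with $F_j$ adjacent to $X$.

Let $d$ be a prime not dividing $q$. Then the preimage of each fiber in the $d$-fold cover is connected. So the preimage of $\Sigma\times S^1$ is again a circle bundle over $\Sigma$, and each invariant structure lifts to an invariant structure with the same multicurve. The same applications of (\ref{eq:bypass}) can therefore be made in the cover. They give
\begin{equation}\label{eq:expand}
EH\big(X_A^{(d)}\big)=\sum_j EH\big((X_A\cup F_j\cup F_j')^{(d)}\big).
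\end{equation}
If $X_A\cup F_j$ is not universally tight, then an overtwisted disk in its universal cover embeds in its $d$-fold cover for all large $d$. In that case the $j$-th term vanishes for all large $d$.

Under the hypothesis of (1), it follows that some $X_A\cup F_j$ is universally tight. Lemma \ref{lem:two}(1) embeds $X\cup F_j$, and hence $X$.

For (2), compare (\ref{eq:expand}) with the same formula for $A'$. If one of $X_A\cup F_j$ and $X_{A'}\cup F_j$ is universally tight, then the two are isotopic relative to the boundary by Lemma \ref{lem:two}(2), and the $j$-th terms agree. If neither is, then both terms vanish for large $d$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:glue}]
Let $M$ be the result of the surgery along $P(K)$, and let $\mathcal K$ be the knot type of $K$. Call a Legendrian exterior $A\subset M$ of type $\mathcal K$ \emph{good} if there is a homomorphism $H_1(M_A)\to\Z$, surjective on $H_1(B)$, whose $d$-fold cyclic covers have nonvanishing contact invariant for all sufficiently large primes $d$. If $A$ is good, then $M_A$ is tight. By hypothesis, the exterior of $K$ is good.

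\emph{Claim.} Let $X\subset\Int X'$ be submanifolds of $M$ with torus boundary such that $X'\setminus\Int X\cong T^2\times I$. Then $X$ has a good core if and only if $X'$ does.

A core of $X$ is a core of $X'$, which proves one direction. Conversely, let $A$ be a good core of $X'$. Perturb $\partial X'$ to be convex. It bounds the solid torus $X'_A$ in the tight manifold $M_A$, so its dividing curves are essential and not meridional. The preimage of $X_A'$ in the $d$-fold cover of $M_A$ is $(X_A')^{(d)}$. By the gluing property, $EH((X_A')^{(d)})\neq0$ for all large primes $d$. Lemma \ref{lem:many}(1) now embeds $X'$ in $(S^3,\xi_{std})$.

Under this embedding, the complement of $X$ is a solid torus of type $\mathcal K$. By uniform thickness, it thickens to a standard solid torus containing it in the interior. The complement $A'$ of the latter is a core of $X$, and hence of $X'$, with the same meridian as $A$.

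The manifolds $M_A$ and $M_{A'}$ are obtained by gluing the same contact manifold $M\setminus\Int X'$ to $X'_A$ and to $X'_{A'}$. In particular they are smoothly identified, and the homomorphism to $\Z$ carries over. By Lemma \ref{lem:many}(2) and the gluing property, their $d$-fold covers have equal contact invariants for all large primes $d$. So $A'$ is good, and the claim is proved.

Now suppose that $M$ contains an overtwisted disk $\Delta$. Let $X_0$ be a slight enlargement of the exterior of $K$. Since $\Delta$ can be shrunk smoothly into a small ball outside $X_0$, there is a smooth ambient isotopy $X_t$, $0\leq t\leq1$, with $X_1\cap\Delta=\emptyset$. For each $t_0$, a slight enlargement of $X_{t_0}$ contains every $X_t$ with $t$ near $t_0$ as the complement of a collar. By the claim, the set of $t$ for which $X_t$ has a good core is open and closed. It contains $0$, so $X_1$ has a good core $A$. But then $\Delta\subset M\setminus A\subset M_A$, and $M_A$ is tight. This is a contradiction.
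\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $T^-$ be a Legendrian left handed trefoil with $tb=-6$, and define
$$G_n=Q_n(T^-).$$
Since $Q_n$ bounds a genus $n$ surface in $N$, the knot $G_n$ has genus at most $n$, and it has $tb=-1$ and $rot=0$.

The framed knot $(T^-,-6)$ is obtained from the $(-1)$-framed unknot by two left twists, one on two coherently oriented strands and one on a single strand. As the pattern has winding number zero, $G_n$ is obtained from $Q_n\subset S^3$ by two left twists with $k=0$. So $\tau(G_n)\geq n$ by (\ref{eq:twist}) and Lemma \ref{lem:tau}. Hence both $\tau(G_n)$ and the genus equal $n$.

The knot $K\sharp G_n$ has the same $tb$ and $rot$ as $K$, while $\tau(K\sharp G_n)=\tau(K)+n$. Thus (1) follows from (\ref{eq:Pl}) and (\ref{eq:MT}).

For (2), observe that $K\sharp G_n$ is the satellite of $T^-$ with pattern $K\sharp Q_n$. If $c(Y_K)\neq0$, then Proposition \ref{prop:cover} gives $c(Z^{(d)})\neq0$ for all $d\geq2$. The left handed trefoil is uniformly thick, so Theorem \ref{thm:glue} applies.
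\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
Contact $(+1)$-surgery along the standard unknot is Stein fillable, and $c(\xi_r^\pm(T))\neq0$ for all $r>0$ by \cite{ls} or \cite[Theorem 1.2]{mt}. Apply Theorem \ref{thm:main} to these two knots.
\end{proof}

\section{Contact $(+1)$-surgeries yielding hyperbolic 3-manifolds}\label{sec:hyp}

We first turn the link $U\cup Q_n$ into a knot while keeping a Stein fillable cover. We then make the knot and its surgery hyperbolic. If $\rho$ is a homomorphism from $\pi_1(Y)$ to a finite group, we write $Y^\rho$ for the cover associated to its kernel.

\begin{lemma}\label{lem:lift}
Let $\rho$ be a homomorphism from $\pi_1(Y\sharp(S^1\times S^2))=\pi_1(Y)*\Z$ to a finite group, and suppose that $Y^\rho$ is Stein fillable. Let $Y'$ be obtained from $Y\sharp(S^1\times S^2,\xi_t)$ by Legendrian surgery along a link whose components lie in $\ker\rho$. Then $\rho$ induces a homomorphism on $\pi_1(Y')$, and $(Y')^\rho$ is Stein fillable.
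\end{lemma}

\begin{proof}
The cover of $Y\sharp(S^1\times S^2,\xi_t)$ is a connected sum of copies of $Y^\rho$ and $(S^1\times S^2,\xi_t)$, so it is Stein fillable. The covering extends over the surgery cobordism, and $(Y')^\rho$ is obtained by Legendrian surgery along the lifted link.
\end{proof}

\begin{proposition}\label{prop:knot}
For every $n\geq1$ there is a Legendrian knot $L$ in $(S^3,\xi_{std})$ with $tb(L)=-1$ and $\tau(L)\geq2n-2$ such that $S^3(L)$ has a Stein fillable regular cover of degree six.
\end{proposition}

\begin{proof}
Let $\Lambda=U\cup Q_n$ and $Y=S^3(\Lambda)$. The homomorphism $\phi\colon\pi_1(Y)\to\Z$ defining the cyclic covers of Section \ref{sec:covers} takes the dual knot $U^*$ to a generator and $Q_n^*$ to zero. Let $O$ be a standard unknot in a small ball of $Y$ disjoint from $\Lambda^*$. Then
$$\pi_1(Y\setminus O)=\pi_1(Y(O))=\pi_1(Y)*\langle t\rangle,$$
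where $t$ is a meridian of $O$. Define a surjection $\rho$ from this group to the symmetric group on three letters by
$$\rho(\gamma)=(123)^{\phi(\gamma)}\ \text{ for }\gamma\in\pi_1(Y),\qquad \rho(t)=(12).$$
By Proposition \ref{prop:cover} with $d=3$, the cover $Y^\rho$ is Stein fillable.

Hooking a finger of a knot around $O$ multiplies its homotopy class by a conjugate of $t^{\pm1}$, and both the conjugate and the sign may be prescribed. Every 3-cycle is a product of two transpositions. So we can move $U^*$ into $\ker\rho$ by crossing $O$ twice, with opposite signs. We also let $Q_n^*$ cross $O$ twice with the same sign, multiplying its class by $t^2$, so that it stays in $\ker\rho$.

These moves form a Legendrian isotopy of $\Lambda^*$ in $Y$. Extend it to a contact isotopy $h_u$, $0\leq u\leq1$, and set $L=h_1^{-1}(O)$. This knot is disjoint from $\Lambda^*$, so we may regard it as a Legendrian knot in the exterior of $\Lambda$ in $S^3$. The manifold $S^3(L)$ is obtained from $Y(L)$ by Legendrian surgery along $\Lambda^*$. Equivalently, it is obtained from $Y(O)$ by Legendrian surgery along $h_1(\Lambda^*)$. Lemma \ref{lem:lift} gives the required cover.

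The isotopy $h_u^{-1}(O)$ crosses $\Lambda^*$ four times. Each crossing changes the knot by a band sum with a meridian of a component of $\Lambda^*$, which is a zero-framed longitude of $U$ or $Q_n$. Hence four saddle moves turn $L$ into the union of a split unknot, two oppositely oriented longitudes of $U$, and two coherently oriented longitudes of $Q_n$. In particular $L$ has zero linking number with $U$ and $Q_n$. So its Seifert framings in $S^3$ and in $Y$ agree, and $tb(L)=tb(O)=-1$.

Cap the split unknot with a disk and the longitudes of $U$ with an annulus. Join the longitudes of $Q_n$ by one more band to form the $(2,1)$-cable of $Q_n$. We have built a cobordism of genus two from $L$ to this cable. By \cite[Theorem 1.2]{he} the cable has $\tau\geq2\tau(Q_n)=2n$, so $\tau(L)\geq2n-2$.
\end{proof}

Following Myers \cite{my}, call a compact orientable 3-manifold with nonempty boundary \emph{excellent} if it is irreducible, boundary-irreducible, atoroidal, anannular and not a ball. We use the following results.

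\begin{enumerate}
\item[(a)] In a link exterior, every properly embedded arc is homotopic relative to its endpoints to an arc with excellent exterior \cite[Theorem 1.1]{my}.
\item[(b)] Gluing together two disjoint connected essential subsurfaces of negative Euler characteristic in the boundary of an excellent manifold gives an excellent manifold \cite[Lemma 2.1]{my}.
\item[(c)] An excellent manifold with torus boundary components is hyperbolic. So are all but finitely many of its Dehn fillings along one cusp, and these have infinitely many different volumes \cite{th}.
\item[(d)] If $\Pi$ is a finite group and $v\in\Pi*\langle t\rangle$ has nonzero exponent sum in $t$, then the equation $v=1$ has a solution in a finite group containing $\Pi$ \cite{gr}.
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{thm:hyp}]
Take $L$ from Proposition \ref{prop:knot} with $n=2$, and let $O$ be a standard unknot split from $L$. By (a), there is an arc $\gamma$ from $L$ to $O$ such that a regular neighborhood $H$ of $L\cup\gamma\cup O$ has excellent exterior $M$. Isotope $\gamma$ to a Legendrian arc joining a cusp of $L$ to a cusp of $O$, and stabilize it $j$ times. Replacing this arc by its 2-copy joins $L$ and $O$ into a Legendrian knot $L_j$. It is concordant to $L$ and has $tb=-1$. Its rotation number equals that of $L$, and the resulting surgery has vanishing contact invariant: by \cite[Theorem 1.1]{g}, nonvanishing for contact $(+1)$-surgery requires $tb=2\tau-1$, whereas $\tau(L_j)\geq2$.

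A pinch turns $L_j$ into $L\cup O$. By Lemma \ref{lem:slide}(2), the manifold $S^3(L_j)$ is obtained from $S^3(L)\sharp(S^1\times S^2,\xi_t)$ by Legendrian surgery along a knot $J$. In the proof of that lemma, $J$ is the dual knot in $S^3(O')=S^1\times S^2$, moved by an isotopy of this manifold. So $J$ has exponent sum $\pm1$ in the generator of $\pi_1(S^1\times S^2)$. By (d), the homomorphism defining the sixfold cover of $S^3(L)$ extends to a homomorphism from $\pi_1(S^3(L))*\Z$ to a larger finite group that kills $J$. By Lemma \ref{lem:lift}, $S^3(L_j)$ has a Stein fillable finite cover.

It remains to prove hyperbolicity. Let $\Delta\subset H$ be the disk dual to $\gamma$, and let $\delta=\partial\Delta$. The knot $L_j$ is obtained from $L_0$ by $j$ left twists along $\Delta$, and $lk(\delta,L_0)=0$. Hence the exterior of $L_j$ and the zero-surgery along $L_j$ are Dehn fillings, along $\delta$, of
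$$M_1=\text{the exterior of $L_0\cup\delta$ in $S^3$},\qquad M_2=\text{the exterior of $\delta$ in $S^3(L_0)$},$$
respectively. By (c), it suffices to show that $M_1$ and $M_2$ are excellent.

Cutting $M_1$ along the twice-punctured disk $\Delta$ gives $M$. So $M_1$ is obtained by gluing together two essential pairs of pants in $\partial M$, and (b) applies.

For $M_2$, attach a 2-handle to $H$ along $\delta$. The result is the connected sum of two solid tori, in which $L_0$ is the connected sum of their cores. The exterior of $L_0$ there is the product of a pair of pants and a circle, with the meridian as fiber. So integral surgery along $L_0$ gives $T^2\times I$. The cocore of the 2-handle spans a vertical annulus joining the two boundary tori, and is therefore isotopic to $\{pt\}\times I$. Removing it again, we see that the surgery turns $H$ into $F\times I$, where $F$ is a once-punctured torus and $\delta=\partial F\times\{\frac12\}$. Thus $M_2$ is obtained by gluing together the two once-punctured tori into which $\delta$ divides $\partial M$, and (b) applies again.
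\end{proof}

We end by indicating what these constructions leave open.

\begin{remark}
Contact $(+1)$-surgery along a knot with $tb\leq-2$ has vanishing contact invariant \cite{ls2}. All of our examples of tight contact $(+1)$-surgeries have $tb\geq-1$, and we do not know whether there is one with $tb\leq-2$. Also, the link in Proposition \ref{prop:link} has linking number zero. Our arguments do not decide the tightness of the surgeries along links with nonzero linking number in \cite[Theorem 1.1]{dlw}, including the two examples at the end of that paper.
\end{remark}

\begin{thebibliography}{99}

\bibitem{alz} R. Avdek, Y. Li and Z. Zhou, \emph{Algebraic overtwistedness of contact $(+1)$-surgeries via augmented Floer theories}, arXiv:2610.19333.

\bibitem{be} J. A. Baldwin and J. B. Etnyre, \emph{Admissible transverse surgery does not preserve tightness}, Math. Ann. 357 (2013), 441--468.

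\bibitem{chl} T. D. Cochran, S. Harvey and C. Leidy, \emph{Knot concordance and higher-order Blanchfield duality}, Geom. Topol. 13 (2009), 1419--1482.

\bibitem{col} V. Colin, \emph{Chirurgies d'indice un et isotopies de sph\`eres dans les vari\'et\'es de contact tendues}, C. R. Acad. Sci. Paris S\'er. I Math. 324 (1997), 659--663.

\bibitem{con} J. Conway, \emph{Contact surgeries on the Legendrian figure-eight knot}, arXiv:1610.03943.

\bibitem{cet} J. Conway, J. B. Etnyre and B. Tosun, \emph{Symplectic fillings, contact surgeries, and Lagrangian disks}, Int. Math. Res. Not. (2021), 6020--6050.

\bibitem{dg} F. Ding and H. Geiges, \emph{A Legendrian surgery presentation of contact 3-manifolds}, Math. Proc. Cambridge Philos. Soc. 136 (2004), 583--598.

\bibitem{dg2} F. Ding and H. Geiges, \emph{Handle moves in contact surgery diagrams}, J. Topol. 2 (2009), 105--122.

\bibitem{dlw} F. Ding, Y. Li and Z. Wu, \emph{Contact $(+1)$-surgeries along Legendrian two-component links}, arXiv:1801.02180.

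\bibitem{ef} Y. Eliashberg and M. Fraser, \emph{Topologically trivial Legendrian knots}, J. Symplectic Geom. 7 (2009), 77--127.

\bibitem{eh} J. B. Etnyre and K. Honda, \emph{Cabling and transverse simplicity}, Ann. of Math. 162 (2005), 1305--1333.

\bibitem{gr} M. Gerstenhaber and O. S. Rothaus, \emph{The solution of sets of equations in groups}, Proc. Nat. Acad. Sci. U.S.A. 48 (1962), 1531--1533.

\bibitem{ghv} P. Ghiggini, K. Honda and J. Van Horn-Morris, \emph{The vanishing of the contact invariant in the presence of torsion}, arXiv:0706.1602.

\bibitem{g} M. Golla, \emph{Ozsv\'ath-Szab\'o invariants of contact surgeries}, Geom. Topol. 19 (2015), 171--235.

\bibitem{he} M. Hedden, \emph{On knot Floer homology and cabling II}, Int. Math. Res. Not. (2009), 2248--2274.

\bibitem{h1} K. Honda, \emph{On the classification of tight contact structures I}, Geom. Topol. 4 (2000), 309--368.

\bibitem{h2} K. Honda, \emph{Factoring nonrotative $T^2\times I$ layers}, Geom. Topol. 5 (2001), 925--938.

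\bibitem{h3} K. Honda, \emph{Gluing tight contact structures}, Duke Math. J. 115 (2002), 435--478.

\bibitem{hkm} K. Honda, W. H. Kazez and G. Mati\'c, \emph{The contact invariant in sutured Floer homology}, Invent. Math. 176 (2009), 637--676.

\bibitem{hkm2} K. Honda, W. H. Kazez and G. Mati\'c, \emph{Contact structures, sutured Floer homology and TQFT}, arXiv:0807.2431.

\bibitem{jz} A. Juh\'asz and I. Zemke, \emph{Contact handles, duality, and sutured Floer homology}, Geom. Topol. 24 (2020), 179--307.

\bibitem{ls} P. Lisca and A. I. Stipsicz, \emph{Ozsv\'ath-Szab\'o invariants and tight contact three-manifolds, I}, Geom. Topol. 8 (2004), 925--945.

\bibitem{ls2} P. Lisca and A. I. Stipsicz, \emph{Notes on the contact Ozsv\'ath-Szab\'o invariants}, Pacific J. Math. 228 (2006), 277--295.

\bibitem{mt} T. E. Mark and B. Tosun, \emph{Naturality of Heegaard Floer invariants under positive rational contact surgery}, J. Differential Geom. 110 (2018), 281--344.

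\bibitem{m} P. Massot, \emph{Infinitely many universally tight torsion free contact structures with vanishing Ozsv\'ath-Szab\'o contact invariants}, Math. Ann. 353 (2012), 1351--1376.

\bibitem{my} R. Myers, \emph{Excellent 1-manifolds in compact 3-manifolds}, Topology Appl. 49 (1993), 115--127.

\bibitem{oz} B. Ozbagci, \emph{A note on contact surgery diagrams}, Internat. J. Math. 16 (2005), 87--99.

\bibitem{ost} P. Ozsv\'ath and Z. Szab\'o, \emph{Knot Floer homology and the four-ball genus}, Geom. Topol. 7 (2003), 615--639.

\bibitem{osc} P. Ozsv\'ath and Z. Szab\'o, \emph{Heegaard Floer homology and contact structures}, Duke Math. J. 129 (2005), 39--61.

\bibitem{p} O. Plamenevskaya, \emph{Bounds for the Thurston-Bennequin number from Floer homology}, Algebr. Geom. Topol. 4 (2004), 399--406.

\bibitem{th} W. P. Thurston, \emph{Three-dimensional manifolds, Kleinian groups and hyperbolic geometry}, Bull. Amer. Math. Soc. 6 (1982), 357--381.

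\end{thebibliography}

\end{document}
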